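\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Completely positive entropy does not imply uniform mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Rudolph and Weiss showed that a free action of an amenable group with completely positive entropy is uniformly mixing. We show that this fails for every non-abelian free group: There is a two-valued process that has completely positive Rokhlin entropy, even in the outer sense, and is not uniformly mixing. On the other hand, a free action of any countably infinite group with completely positive outer Rokhlin entropy is mixing of all orders.
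\end{abstract}
\maketitle

\section{Introduction}

An action has \emph{completely positive entropy} when none of its non-trivial factors has zero entropy. For a single transformation, the theorem of Rokhlin and Sinai \cite{RS} turns this into a strong independence property called \emph{uniform mixing}: Observations made at well separated times have nearly the entropy per observation of independent ones, however many of them are made. Rudolph and Weiss \cite{RW} proved that completely positive entropy implies uniform mixing for free actions of all countable amenable groups. The converse holds as well \cite{W}.

Entropy theory now reaches beyond amenable groups, through Bowen's \emph{sofic entropy} \cite{Bsofic} and Seward's \emph{Rokhlin entropy} \cite{SKrieger}; see \cite{Bsurvey} for a survey. Much of the classical picture has been carried over. Kerr proved that Bernoulli shifts have completely positive sofic entropy \cite{Kerr}. Meyerovitch proved that a faithful action with this property is free \cite{M}. Hayes \cite{H}, for sofic entropy, and Seward \cite{SKoopman}, for outer Rokhlin entropy, proved that completely positive entropy forces the reduced Koopman representation to embed in a multiple of the regular representation, and so implies mixing. Austin and Burton \cite{AB} showed that a version of uniform mixing for finite models implies completely positive sofic entropy. To our knowledge it has remained open whether the Rudolph--Weiss theorem itself extends. For Rokhlin entropy it does not:

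\begin{theorem}\label{thm:main}
Let $G$ be a countable non-abelian free group. There is a shift-invariant probability measure $\mu$ on $\{0,1\}^G$ such that $G \curvearrowright (\{0,1\}^G,\mu)$ is free, ergodic and has completely positive outer Rokhlin entropy, but is not uniformly mixing.
\end{theorem}

In particular, every non-trivial factor of this action has positive Rokhlin entropy. The failure is already visible on cyclic subgroups. If $a$ and $b$ are two of the free generators, the Kolmogorov--Sinai entropy of the coordinate partition under $b^nab^{-n}$ stays bounded away from its Shannon entropy as $n\to\infty$.

Any such example must involve an unbounded number of observations:

\begin{theorem}\label{thm:all_orders}
A free ergodic action of a countably infinite group with completely positive outer Rokhlin entropy is mixing of all orders.
\end{theorem}

Our starting point is the idea behind \cite{M}: If a quantity can be recovered from many different places, then it can be recovered from a sparse random sample, and therefore carries no entropy. Theorem \ref{thm:all_orders} is a direct application. (Katz and Trevisan \cite{KT} used the same principle for locally decodable codes.) For Theorem \ref{thm:main} we impose infinitely many families of parity constraints, on blocks so long that a sparse sample never triggers them. We then use sparse sampling in the opposite direction, to bound entropy from below. We show that whatever a partition of small entropy knows about a sparse random sample is paid for in full by its entropy.

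The proof of Theorem \ref{thm:main} borrows from several other places. The constraints form a Tanner code \cite{T}. Parity check processes with completely positive sofic entropy were studied by Austin, Bowen and Shriver \cite{ABS}. The quantity $\Phi$ in Section \ref{sec:proof} is a version of the functional that defines Bowen's $f$-invariant \cite{Bf}. Lemma \ref{lem:innovations} is an entropy analogue of Linnell's accessibility inequality \cite{L}, and is related to the non-negativity of the $f$-invariant for factors of Bernoulli shifts \cite{Bfree}. Following a gradual process and using expansion to show that it never leaves the range of small sets is familiar from expander codes \cite{SS} and from the folding method of \cite{AO}.

Sofic entropy is a lower bound for Rokhlin entropy, and our estimates make no use of finite models. We do not settle whether completely positive \emph{sofic} entropy implies uniform mixing.

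\section{Notation and definitions}

\subsection{Rokhlin entropy}

Groups are countably infinite, and actions preserve a standard probability measure. We write $F \Subset G$ when $F$ is a finite subset of $G$. The shift action is $(gx)_h=x_{g^{-1}h}$. Shannon entropy and mutual information are denoted by $H$ and $I$, and logarithms are natural.

An \textbf{observable} for $G \curvearrowright (X,\mu)$ is a measurable function $\alpha$ on $X$ with countable range. We put $\alpha_g(x):=\alpha(g^{-1}x)$ and $\alpha_F:=(\alpha_g)_{g \in F}$. An observable on $\{0,1\}^G$ is \textbf{local} if it depends on finitely many coordinates.

\begin{defn}
Let $G \curvearrowright (X,\mu)$ be ergodic. The \textbf{outer Rokhlin entropy} of a measurable set $E \subset X$ is
$$h^+(E):=\inf\{H(\alpha)~:~ E \mbox{ is measurable with respect to } \alpha_G, \mbox{ modulo null sets}\}.$$
The action has \textbf{completely positive outer Rokhlin entropy} if $h^+(E)>0$ whenever $0<\mu(E)<1$.
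\end{defn}

The Rokhlin entropy of a factor is the infimum of $H(\alpha)$ over the observables that generate it. It is at least $h^+(E)$ for every set $E$ in the factor.

\subsection{Mixing}

Given $K \Subset G$, a set $F\subset G$ is \textbf{$K$-spread} if $g^{-1}h \notin K$ for all distinct $g,h \in F$.

\begin{defn}
An action is \textbf{uniformly mixing} if for every finite-valued observable $\alpha$ and every $\epsilon>0$ there is $K \Subset G$ such that
$$H(\alpha_F) \ge (H(\alpha)-\epsilon)|F| \quad \mbox{for every $K$-spread } F \Subset G.$$
It is \textbf{mixing of all orders} if for all $k\ge1$ and all measurable sets $E_0,\ldots,E_k$,
\begin{equation}\label{eq:multiple}
\lim_{n\to\infty}\mu(g_{0,n}E_0\cap\cdots\cap g_{k,n}E_k)=\mu(E_0)\cdots\mu(E_k)
\end{equation}
whenever $g_{i,n}^{-1}g_{j,n}\to\infty$ for all $i \ne j$.
\end{defn}

\subsection{Information and mass transport}

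We need two elementary facts about mutual information. Suppose that $U$ is independent of $Y$, that $Y'$ is a function of $Y$, and that $\beta'$ is a function of $\beta$. Then
\begin{equation}\label{eq:monotone}
I(\beta;U\mid Y)=I(\beta,Y;U)\ge I(\beta',Y';U)=I(\beta';U\mid Y').
\end{equation}
Next, let $U=(U_j)$ be independent finite-valued random variables, indexed by a countable totally ordered set. Suppose that for some finite set $J$ of indices, $(\beta,(U_j)_{j\in J})$ is independent of $(U_j)_{j \notin J}$. Then
\begin{equation}\label{eq:shares}
I(\beta;U)=\sum_j I\left(\beta;U_j \mid (U_i)_{i<j}\right).
\end{equation}
Indeed, the variables outside $J$ can be dropped on both sides, and what remains is the chain rule.

Consider a random family of non-empty finite subsets $A \subset G$, possibly with labels, and numbers $\psi(A)\ge 0$, all depending equivariantly on a point of some probability preserving action. The \textbf{density} of $\psi$ is
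$$\av{\psi(A)}:=\EE\sum_{A \ni 1}\frac{\psi(A)}{|A|}.$$
For two such families and an equivariant function $\theta(A,B)\ge0$ we have the \textbf{mass transport principle}:
$$\Big\langle\sum_B\theta(A,B)\Big\rangle=\Big\langle\sum_A\theta(A,B)\Big\rangle.$$
To see this, put $\bar\theta(g,h):=\EE\sum_{A\ni g}\sum_{B\ni h}\theta(A,B)/(|A||B|)$ and sum the identity $\bar\theta(1,g)=\bar\theta(g^{-1},1)$ over $g\in G$.

\section{Sampling from sparse sets}\label{sec:sampling}

This section contains the proof of Theorem \ref{thm:all_orders}. To carry out the sampling of \cite{M} inside a measure space we take a random union of atoms of a fine partition, as Ab\'ert and Weiss did in \cite{AW}.

\begin{lemma}\label{lem:sampling}
Let $G\curvearrowright(X,\mu)$ be free, let $E_1,\ldots,E_k \subset X$ be measurable, and let $g_{i,n}$, for $1\le i\le k$ and $n \ge 1$, be distinct elements of $G$. Suppose that $f_n:=\prod_{i=1}^k 1_{g_{i,n}E_i}$ converges weakly in $L^2(\mu)$ to $f$. Then for every $\epsilon>0$ there is an observable $\alpha$ with $H(\alpha)\le\epsilon$ such that $f$ is measurable with respect to $\alpha_G$.
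\end{lemma}

\begin{proof}
After passing to a subsequence, $|\int (f_n-f)(f_{n'}-f)\,d\mu|\le 2^{-n}$ for $n'<n$. So the averages $\bar f_\ell:=\frac1\ell\sum_{n\le \ell}f_n$ converge to $f$ in norm.

Fix $\delta\in(0,\frac16)$ and $\ell\ge1$. By freeness there is a finite partition of $X$ such that, for $x$ outside a set of measure $1/\ell$, the points $g_{i,n}^{-1}x$ with $n \le \ell$ lie in distinct atoms. Let $S$ be a random union of atoms, each included independently with probability $\delta$, and put
$$\hat f:=\frac{1}{\delta^k\ell}\sum_{n\le\ell}\prod_{i=1}^k 1_{g_{i,n}(E_i\cap S)}.$$
For $x$ outside the exceptional set, the random variable $\hat f(x)$ has mean $\bar f_\ell(x)$ and variance at most $1/(\delta^k\ell)$. Because $0\le f\le1$,
$$\EE\,\|\min(\hat f,1)-f\|_2^2\le \frac1\ell+\frac1{\delta^k\ell}+\|\bar f_\ell-f\|_2^2.$$
Take $\ell$ so large that the right hand side is at most $\delta$. Since $\EE\mu(S)=\delta$, Markov's inequality gives a set $S$ with $\mu(S)\le3\delta$ and $\|\min(\hat f,1)-f\|_2^2\le3\delta$. Let $\alpha^\delta$ record membership in $S$ and in the sets $E_i\cap S$. Then $\hat f$ is a function of $\alpha^\delta_G$, and $H(\alpha^\delta)\to0$ as $\delta\to0$.

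Choose a summable sequence $(\delta_j)$ with $\sum_jH(\alpha^{\delta_j})\le\epsilon$. By the Borel--Cantelli lemma, $\alpha:=(\alpha^{\delta_j})_j$ has countable range off a null set. It has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all_orders}]
Let $k\ge1$ be minimal such that \eqref{eq:multiple} fails. We may assume that $g_{0,n}=1$. Along a subsequence the assumptions of Lemma \ref{lem:sampling} hold, and $\int_{E_0}f\,d\mu\ne\mu(E_0)\cdots\mu(E_k)$. By minimality, $\int f\,d\mu=\mu(E_1)\cdots\mu(E_k)$. So $f$ is not constant, and some set $E=\{f>r\}$ has $0<\mu(E)<1$. The lemma shows that $h^+(E)=0$, a contradiction.
\end{proof}

\section{A process with infinitely many families of checks}

For the rest of the paper $G$ is free with basis $a,b,c_1,c_2,\ldots$, where the list of $c_k$'s may be empty, finite or infinite. Its Cayley tree has an edge $\{g,gs\}$ for every $g\in G$ and every basis element $s$. Elements of $G$ are also called \textbf{sites}. For $n\ge1$ let
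$$s_n:=b^nab^{-n},\qquad m_n:=2^{30+n},\qquad \kappa:=2^{-17}.$$
The $s_n$ freely generate a subgroup of $G$.

Fix subspaces $L_n\subset\FF_2^{m_n}$ of dimension $\kappa m_n$ in which every non-zero word has weight at least $m_n/4$. They can be built greedily, since at most $2^{0.82m_n}$ words have smaller weight.

Let $\omega=(\omega_n(g))_{n\ge1,\,g\in G}$ be independent $\{0,1\}$-valued \textbf{markers} with $\PP(\omega_n(g)=1)=1/m_n$.

\begin{defn}
Suppose $\omega_n(g)=1$ and $\omega_n(ga^j)=0$ for $0<j<m_n$. Then
$$\Lambda=\{ga^jb^{-n}~:~0\le j<m_n\}$$
is a \textbf{block of type $n$}, with \textbf{spine} $\{ga^j:0\le j<m_n\}$. Using the index $j$, identify the subsets of $\Lambda$ with $\FF_2^{m_n}$. The non-zero words of $L_n$ become the \textbf{checks} of $\Lambda$. A configuration $x\in\FF_2^G$ \textbf{satisfies} $\Lambda$ if $\sum_{v\in w}x_v=0$ for every check $w$ of $\Lambda$.
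\end{defn}

Blocks of type $n$ are pairwise disjoint, and each is an \textbf{$n$-segment}, that is, a set of the form $\{vs_n^j:0\le j<m_n\}$. Because the $s_n$ are free, the bipartite graph that joins each block to its sites has no cycles. We call it the \textbf{incidence forest}.

For $N\in\mathbb{N}\cup\{\infty\}$ let $X^N_\omega \subset \FF_2^G$ be the compact group of configurations that satisfy all blocks of type at most $N$, and let $\mu^N_\omega$ be its Haar measure. The measure in Theorem \ref{thm:main} is
$$\mu:=\EE\,\mu^\infty_\omega.$$

We will also use variables $(u_g,u'_g)_{g\in G}$ that are uniform on $[0,1)$, and independent of each other and of $\omega$. The triple $\xi=(\omega,u,u')$ is the \textbf{environment}. Let $\PP^N$ be the $G$-invariant law of $(\xi,x)$ under which $x$ has law $\mu^N_\omega$ given $\xi$.

For $w\Subset G$ let $\chi_w(x):=(-1)^{\sum_{v\in w}x_v}$, and write $\chi_v$ for $\chi_{\{v\}}$. Call $w$ a \textbf{relation} if it is a sum modulo $2$ of checks of blocks of type at most $N$. The integral $\int\chi_w\,d\mu^N_\omega$ is $1$ if $w$ is a relation and $0$ otherwise.

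\begin{lemma}\label{lem:local}
Let $N \le \infty$.
\begin{enumerate}
\item[(I)] If $K\Subset G$ and $m_{N+1}>4|K|$, then $x_K$ has the same law under $\mu^N_\omega$ as under $\mu^\infty_\omega$.
\item[(II)] If $f$ and $f'$ are bounded functions of finitely many coordinates of $(\xi,x)$, then $f$ and $f'\circ g^{-1}$ are uncorrelated under $\PP^N$ for all but finitely many $g\in G$.
\item[(III)] Under $\mu$ the bits $x_v$ are uniform and pairwise independent, and the shift action is mixing and free.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be a non-empty relation with $|w|\le k$. Write it as a sum of checks of distinct blocks, and join each of these blocks to the sites of its check. This gives a finite forest in which a block of type $n$ has degree at least $m_n/4$, and in which every leaf is a site of $w$. A finite tree with at most $k$ leaves has all degrees at most $k$, and has at most $k$ vertices of degree at least $3$. So only blocks with $m_n\le4k$ occur. This proves (I), and shows that no relation has size $1$ or $2$.

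It also shows that the sites of each component have diameter in $G$ bounded in terms of $k$. Moreover, $w$ is the disjoint union of the non-empty relations given by the components. Hence the event that a given $w$ is a relation depends on finitely many markers. And given $w,w'\Subset G$, for all but finitely many $g$ the set $w\cup gw'$ is a relation exactly when $w$ and $gw'$ both are. Expanding $f$ and $f'$ in the characters $\chi_w$ gives (II).

Mixing follows from (II). Each $g\ne1$ has infinite order, so it is ergodic and its fixed point set is null or conull. The second option is excluded by pairwise independence.
\end{proof}

\begin{lemma}\label{lem:not_uniform}
The action $G\curvearrowright(\FF_2^G,\mu)$ is not uniformly mixing.
\end{lemma}

\begin{proof}
Let $F:=\{s_n^j:0\le j<\ell\}$ with $\ell\ge m_n$. The blocks of type $n$ inside $F$ are determined by the $\ell$ markers $\omega_n(b^na^j)$, $0\le j<\ell$. Their expected number is
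$$(\ell-m_n+1)\frac1{m_n}\Big(1-\frac1{m_n}\Big)^{m_n-1}\ge\frac{\ell-m_n}{3m_n},$$
and each imposes $\kappa m_n$ independent linear conditions on $x_F$. Therefore
$$\lim_{\ell\to\infty}\frac{H(x_F)}{|F|}\le H(\omega_n(1))+\Big(1-\frac\kappa3\Big)\log2.$$
The first term tends to $0$ with $n$, while $H(x_1)=\log2$. Non-trivial powers of $s_n$ have length greater than $2n$, so for any $K\Subset G$ these sets $F$ are $K$-spread once $n$ is large.
\end{proof}

The next lemma says that a small equivariant set fills few blocks, even when all types are counted together. Given $D\subset G$, call a block $\Lambda$ \textbf{heavy} if $|\Lambda\cap D|\ge|\Lambda|/8$.

\begin{lemma}\label{lem:heavy}
Let $N<\infty$, and let $D\subset G$ be a measurable equivariant function of $(\xi,x)$ with $\delta:=\PP^N(1\in D)\le\frac1{32}$. Then
$$\sum_{n\le N}\PP^N(1\mbox{ lies in a heavy block of type }n)\le2^{12}\delta.$$
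\end{lemma}

\begin{proof}
In the group algebra put $T_n:=\frac1{2m_n-1}\sum_{|j|<m_n}s_n^j$ and $T:=\sum_{n\le N}T_n^*T_n$.

We first bound the norm of $T$ in the left regular representation. It suffices to do so on $\ell^2$ of the free group on the $s_n$. Let $P_n$ be the projection onto the reduced words that begin with $s_n^{\pm1}$. These projections are mutually orthogonal. For any vector $\phi$, the translates $s_n^j(1-P_n)\phi$ have disjoint supports. So
$$\sum_n\|T_n\phi\|^2\le\sum_n\Big(2\|P_n\phi\|^2+\frac2{m_n}\|\phi\|^2\Big)\le4\|\phi\|^2.$$
In particular, every coefficient of $T^k$ is at most $4^k$.

Now let $f$ be a bounded real function of finitely many coordinates of $(\xi,x)$, with mean zero. By Lemma \ref{lem:local}(II), $\int f\cdot T^kf\,d\PP^N\le C_f4^k$ for all $k$, where $C_f$ does not depend on $k$. So the spectral measure of $f$ for $T$ is supported in $[0,4]$. By density, $\sum_{n \le N}\|T_nf\|_2^2\le4\|f\|_2^2$ for all $f\in L^2(\PP^N)$ of mean zero.

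Take $f:=1_{[1\in D]}-\delta$. If $1$ lies in a heavy block of type $n$, then $T_nf\ge\frac1{16}-\delta\ge\frac1{32}$. Chebyshev's inequality bounds the sum in the lemma by $32^2\cdot4\delta$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to show that $\mu$ has completely positive outer Rokhlin entropy. We will deduce this from the following estimate, in which the constant does not depend on $\alpha$ or on $K$.

\begin{prop}\label{prop:main}
For every $W\Subset G$ there is $p>0$ with the following property. If $\alpha$ is a local observable with $H(\alpha)<2^{-9}$ and $K\Subset G$, then under $\PP^\infty$
$$I(\alpha_K;x_W\mid\omega)\le\frac{H(\alpha)}p.$$
\end{prop}

Fix $W$, which we may assume contains $1$. For $z\in G$ let the \textbf{hull} $W_z$ be the union of $zW$ with all blocks that lie on a path of the incidence forest between two sites of $zW$. These blocks are said to \textbf{belong} to the hull. A path from $zw$ to $zw'$ spells the reduced expression of $w^{-1}w'$ in the $s_n$. So there are $n_W$ and $Q\Subset G$, depending only on $W$, such that $W_z\subset zQ$ and the blocks belonging to $W_z$ have type at most $n_W$. Within each tree of the incidence forest, the sites of a hull and the blocks belonging to it form a connected set. So a block that does not belong to $W_z$ meets it in at most one site.

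\begin{lemma}\label{lem:centers}
There is an equivariant function $Z\subset G$ of $u'$, with $p:=\PP(1\in Z)>0$, such that the sets $zQ$ for $z\in Z$ are disjoint, and for every $n$ each $n$-segment meets at most $m_n/100$ of them.
\end{lemma}

\begin{proof}
Start with the Bernoulli set $Z_0:=\{z:u'_z<\delta\}$. Delete $z$ if $zQ$ meets $z'Q$ for some other $z'\in Z_0$. Also delete $z$ if, for some $n$, the set $zQ$ meets an $n$-segment that is met by more than $m_n/100$ of the sets $z'Q$, $z'\in Z_0$.

At most $|Q|m_n$ of the $n$-segments meet $Q$, and each of them meets $z'Q$ for at most $|Q|m_n$ elements $z'\in G$. So given $1\in Z_0$, the probability that $1$ is deleted is at most
$$|Q|^2\delta+\sum_{n\ge1}|Q|m_n2^{|Q|m_n}\delta^{m_n/200}.$$
This is less than $1$ when $\delta$ is small.
\end{proof}

This is the constant $p$ of Proposition \ref{prop:main}. Now fix $\alpha$ and $K$. Take a finite $N\ge n_W$ so large that, by Lemma \ref{lem:local}(I), the law of $(\alpha_{K\cup\{1\}},x_W)$ given $\omega$ is the same under $\PP^N$ and $\PP^\infty$. We work under $\PP^N$, and let $N\to\infty$ only at the last step.

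\subsection{Rows and junctions}

Declare the following edges of the Cayley tree \textbf{open}:
\begin{itemize}
\item The $a$-edges inside the spine of a block of type at most $N$.
\item The $b$-edges between $gb^{-n}$ and $g$, for $g$ in the spine of a block of type $n\le N$.
\item All $c_k$-edges with $k\le N$.
\end{itemize}
From now on ``block'' means a block of type at most $N$. A \textbf{cluster} is a connected component of the open edges. Every block lies in one cluster together with its spine. So given $\xi$, the restrictions of $x$ to distinct clusters are independent.

Each $a$-edge and each site lies in a spine of type $n$ with probability at least $\frac14$, independently over $n$. Consequently
\begin{equation}\label{eq:open}
\lim_{N\to\infty}\PP(Q\cup K\mbox{ lies in one cluster})=1.
\end{equation}

A \textbf{row} is a component of the graph on $G$ formed by the open $b$-edges. A \textbf{junction} is either a component of the graph on $G$ formed by the open $a$-edges, or the pair of endpoints of an open $c_k$-edge. Singletons are allowed. Throughout, $B$ denotes a row, $A$ denotes a junction, and $B(g)$ is the row containing $g$. Whether an $a$-edge or a $b$-edge is open depends on finitely many markers, and it is closed if these all vanish. So rows and junctions are almost surely finite, and $\EE|B(1)|<\infty$.

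Write $A\sim B$ if $A\cap B\ne\emptyset$. Rows and junctions span edge-disjoint subtrees of the Cayley tree, so this bipartite graph is a forest. Its trees correspond to the clusters. The degree $d(B)$ of a row satisfies $1\le d(B)\le(2N+1)|B|$. If one of the trees is rooted at a row $B_0$, every junction in it has a \textbf{parent} row, and
\begin{equation}\label{eq:children}
B\mbox{ is the parent of exactly }d(B)-1+1_{[B=B_0]}\mbox{ junctions.}
\end{equation}

Let $V(A):=\bigcup_{B\sim A}B$. Each site of $V(A)$ can be written uniquely as $gb^j$ with $g\in A$, and we call $j$ its \textbf{level}. A block is \textbf{housed} in the junction that contains its spine. A block of type $n$ housed in $A$ lies in $V(A)$ at level $-n$, and has at most one site in each row. In particular, the blocks housed in $A$ are pairwise disjoint.

Our sparse sample is
$$S:=\bigcup_{z\in Z'}W_z,\qquad\mbox{where } Z':=\{z\in Z~:~zQ\mbox{ lies in one cluster}\}.$$
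By Lemma \ref{lem:centers}, every block $\Lambda$ either belongs to a hull $W_z$ with $z\in Z'$, or satisfies
\begin{equation}\label{eq:admissible}
|\Lambda\cap S|\le|\Lambda|/100.
\end{equation}

\begin{lemma}\label{lem:extension}
Fix the environment. Let $\TT$ be a finite subtree of the forest of rows and junctions that contains all the neighbors of each of its junctions. Let $V(\TT)$ be the union of its rows.
\begin{enumerate}
\item[(I)] Given $x_S$, the configuration $x_{V(\TT)}$ is uniform among those that agree with $x_S$ and satisfy the blocks housed in $\TT$.
\item[(II)] Let $A\sim B$. Given $x_S$ and $x_B$, the number of ways to fill in $V(A)\setminus(B\cup S)$ so as to satisfy the blocks housed in $A$ is positive, and does not depend on the values of $x_S$ and $x_B$.
\item[(III)] The variables $x_{W_z}$, for $z\in Z'$, are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
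Prescribe any configuration on $S$ that satisfies the blocks belonging to its hulls, and any values on $B\setminus S$. Let $\Lambda\not\subset S$ be housed in $A$. By \eqref{eq:admissible}, at most $|\Lambda|/100+1<|\Lambda|/4$ of its sites are prescribed. No check is supported on these sites, so every choice of values on them extends to a solution of $\Lambda$, always in the same number of ways. The blocks housed in $A$ are disjoint, and (II) follows.

Take a configuration on $V(\TT)$ that agrees with the prescribed one on $S$ and satisfies the blocks housed in $\TT$. By the previous paragraph we can extend it across one junction at a time to its whole cluster. The other clusters are filled in the same way, starting from any row. So the configuration extends to an element of $X^N_\omega$. This identifies the projections of $X^N_\omega$ to $S\cup V(\TT)$ and to $S$. The latter is a direct product over the hulls. Since Haar measure projects to Haar measure, we get (I) and (III).
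\end{proof}

\subsection{An entropy functional}

We reveal $\alpha$ gradually. For $t\ge-1$ let $J_B=J_B(t)$ be the set of sites $g$ in the cluster of $B$ whose distance from $B$ in the Cayley tree is at most $\lfloor t+u_g\rfloor$. Note that $J_B(-1)=\emptyset$. Put
$$J_A:=\bigcup_{B\sim A}J_B,\qquad\beta_B:=\alpha_{J_B},\qquad\beta_A:=\alpha_{J_A}.$$
So $\beta_B$ is a function of $\beta_A$ whenever $A\sim B$.

Let $R$ be either $\emptyset$ or $S$. For variables attached to a cluster $\CC$, we write $H^R$ and $I^R$ for entropy and information computed in a fixed environment, conditionally on all the bits $x_v$ with $v\in R$ or $v\notin\CC$. These quantities are equivariant functions of $\xi$. Define
$$\Phi^R(t):=\av{H^R(\beta_A)}-\av{(d(B)-1)H^R(\beta_B)}.$$
For fixed $t$, both $d(B)$ and $|J_B|$ are bounded by a constant times $|B|$. Since $\av{|B|^2}=\EE|B(1)|$, the density $\av{d(B)H^R(\beta_B)}$ is finite. By mass transport it bounds $\av{H^R(\beta_A)}$. So $\Phi^R(t)$ is well defined, and all the densities that we subtract below are finite.

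Free groups are left-orderable. Fix a left-invariant total order $<$ on $G$. Order the junctions by their least elements, breaking ties by a fixed enumeration of the directions $a,c_1^{\pm1},c_2^{\pm1},\ldots$. This order is equivariant too.

\begin{lemma}\label{lem:upper}
For $R\in\{\emptyset,S\}$ and every $t$, $\Phi^R(t)\le H(\alpha)$.
\end{lemma}

\begin{proof}
For a row or a junction $C$ and $g\in J_C$, let $\eta(g,C)$ be the $H^R$-entropy of $\alpha_g$ given the $\alpha_h$ with $h\in J_C$ and $h<g$. For $g\notin J_C$ put $\eta(g,C):=0$. Then $H^R(\beta_C)=\sum_g\eta(g,C)$.

Fix $g$ and root its tree at $B(g)$. If $g\in J_B$, then $g\in J_{B'}$ for every row $B'$ between $B(g)$ and $B$, because the geodesic from $g$ to $B$ visits $B'$. So if $g\in J_A$ and $B$ is the parent of $A$, then $g\in J_B\subset J_A$, and hence $\eta(g,A)\le\eta(g,B)$. By \eqref{eq:children},
$$\sum_A\eta(g,A)\le\sum_B(d(B)-1)\eta(g,B)+\eta(g,B(g)).$$
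Mass transport gives $\Phi^R(t)\le\EE\,\eta(1,B(1))\le H(\alpha)$.
\end{proof}

The same count, run in the other direction, shows that $\Phi$ pays for everything that is learned about the sample. Write $I_\xi$ for information computed in a fixed environment, with no further conditioning.

\begin{lemma}\label{lem:sample}
For every $t$,
$$\Phi^\emptyset(t)-\Phi^S(t)\ge\EE\left[1_{[1\in Z']}\,I_\xi(\beta_{B(1)};x_W)\right].$$
\end{lemma}

\begin{proof}
The left hand side equals
$$\av{I^\emptyset(\beta_A;x_S)}-\av{(d(B)-1)I^\emptyset(\beta_B;x_S)}.$$
For a row or a junction $C$ in a cluster $\CC$, and $z\in Z'\cap\CC$, put
$$\sigma(z,C):=I^\emptyset\left(\beta_C;x_{W_z}\mid x_{W_{z'}}:z'\in Z'\cap\CC,\ z'<z\right).$$
The variable $\beta_C$ depends on finitely many bits. Given $x_S$, any finite set of bits is uniform on a coset of a fixed subgroup. This coset is a continuous homomorphic function of $x_S$, so it depends on finitely many hulls. By Lemma \ref{lem:extension}(III) we may therefore apply \eqref{eq:shares}, and get $I^\emptyset(\beta_C;x_S)=\sum_z\sigma(z,C)$.

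If $A\sim B$ then $\sigma(z,A)\ge\sigma(z,B)$. Rooting the tree at $B(z)$ and using \eqref{eq:children},
$$\sum_A\sigma(z,A)\ge\sum_B(d(B)-1)\sigma(z,B)+\sigma(z,B(z)).$$
The variable $x_{W_z}$ is independent of the other hulls and of the bits outside $\CC$, taken together. So \eqref{eq:monotone} gives $\sigma(z,B(z))\ge I_\xi(\beta_{B(z)};x_{zW})$. Mass transport finishes the proof.
\end{proof}

In view of the last two lemmas, our goal is to show that $\Phi^S(t)\ge0$ for all $t$.

\subsection{Bounding the functional from below}

The first step is to discard whatever $\beta_A$ and $\beta_B$ know about distant bits.

\begin{lemma}\label{lem:innovations}
For every $t$,
\begin{equation}\label{eq:innovations}
\av{H^S(\beta_A\mid x_{V(A)})}\ge\av{(d(B)-1)H^S(\beta_B\mid x_B)}.
\end{equation}
Consequently,
\begin{equation}\label{eq:local_bound}
\Phi^S(t)\ge\av{I^S(\beta_A;x_{V(A)})}-\av{(d(B)-1)I^S(\beta_B;x_B)}.
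\end{equation}
\end{lemma}

\begin{proof}
We work in one cluster, conditionally on $x_S$ and on the bits outside the cluster. For $A\sim B$, list the fillings of Lemma \ref{lem:extension}(II) lexicographically, and let $U_{B,A}$ be the position in this list of the filling given by $x$. Then $(x_B,U_{B,A})$ and $x_{V(A)}$ determine each other.

Root the tree at a row or a junction $C$. For a junction $A'\ne C$ with parent $B'$, let $U^C_{A'}:=U_{B',A'}$. By Lemma \ref{lem:extension}(I) and (II), the variables $x_B$ and $(U^B_{A'})_{A'}$ are jointly independent, and each bit of the cluster is a function of finitely many of them. If $A\sim B$ and $A'\ne A$, then $A'$ has the same parent for both roots, so $U^A_{A'}=U^B_{A'}$. Hence $x_{V(A)}$ and $(U^A_{A'})_{A'\ne A}$ are jointly independent as well. Put
\begin{align*}
\varphi^B(A')&:=I^S\left(\beta_B;U^B_{A'}\mid x_B,\ (U^B_{A''})_{A''<A'}\right),\\
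\varphi^A(A')&:=I^S\left(\beta_A;U^A_{A'}\mid x_{V(A)},\ (U^A_{A''})_{A\ne A''<A'}\right).
\end{align*}
By \eqref{eq:shares},
$$H^S(\beta_B\mid x_B)=\sum_{A'}\varphi^B(A'),\qquad H^S(\beta_A\mid x_{V(A)})=\sum_{A'\ne A}\varphi^A(A').$$
When $A\sim B$, the variable $x_{V(A)}$ determines $x_B$ and $U^B_A$. So \eqref{eq:monotone} gives $\varphi^A(A')\ge\varphi^B(A')$ for all $A'\ne A$.

For $A\sim B$, let $\theta(B,A)$ be the sum of $\varphi^B(A')$ over the junctions $A'$ for which the path from $B$ to $A'$ begins with $A$. Then $\sum_{A\sim B}\theta(B,A)=H^S(\beta_B\mid x_B)$. For fixed $A$, the path from $A$ to any other junction begins with exactly one row $B\sim A$. The junctions reached through $B$ are precisely those not counted in $\theta(B,A)$. Therefore
$$H^S(\beta_A\mid x_{V(A)})\ge\sum_{B\sim A}\left(H^S(\beta_B\mid x_B)-\theta(B,A)\right).$$
The terms on the right are non-negative. For fixed $B$, their sum over $A\sim B$ is $(d(B)-1)H^S(\beta_B\mid x_B)$. So mass transport gives \eqref{eq:innovations}. To get \eqref{eq:local_bound}, split each entropy in $\Phi^S(t)$ into an information and a conditional entropy.
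\end{proof}

Next we measure how well single bits are predicted. Let $v\notin S$ lie in the cluster $\CC$, and let $x_{v^-}$ denote the bits at the sites $vb^{-j}\in B(v)$ with $j>0$. Put
$$M_v:=\EE\left[\chi_v\mid\xi,\ \beta_{B(v)},\ x_{v^-},\ x_S,\ x_{G\setminus\CC}\right].$$
For $v\in S$ put $M_v:=0$. This is an equivariant process. Let
$$q(t):=\EE M_1^2.$$

By Lemma \ref{lem:extension}(I), the bits in $B\setminus S$ are independent and uniform given $x_S$. Writing $\EE_\xi$ for expectation in a fixed environment, the chain rule thus gives
\begin{equation}\label{eq:row}
I^S(\beta_B;x_B)=\sum_{v\in B}\EE_\xi\log(1+M_v\chi_v)\ge\frac12\sum_{v\in B}\EE_\xi M_v^2,
\end{equation}
where the last step is Pinsker's inequality.

The main estimate of the proof is the following:

\begin{lemma}\label{lem:barrier}
If $q(t)\le2^{-7}$, then $\Phi^S(t)\ge q(t)/4$.
\end{lemma}

\begin{proof}
For a block $\Lambda\not\subset S$ put
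$$Y_\Lambda:=1+\sum_w\prod_{v\in w\setminus S}|M_v|,$$
where $w$ runs over the checks of $\Lambda$. For $\Lambda\subset S$ put $Y_\Lambda:=1$.

\medskip
\noindent\textbf{Claim A:} For every junction $A$,
$$I^S(\beta_A;x_{V(A)})\ge\sum_{B\sim A}I^S(\beta_B;x_B)-\sum_{\Lambda\text{ housed in }A}\EE_\xi\log Y_\Lambda.$$

\noindent\textbf{Proof of Claim A:}
Partition $V(A)\setminus S$ into the non-empty sets $\Lambda\setminus S$, for $\Lambda$ housed in $A$, and singletons. By Lemma \ref{lem:extension}(I), the restrictions of $x$ to the parts are independent given $x_S$. Each part lies at a single level. Reveal the parts in order of non-decreasing level.

Consider a part $\Gamma$. Let $P_0$ be the law of $x_\Gamma$ given $x_S$. Let $P$ be its law given also $\beta_A$, the bits outside the cluster, and the earlier parts. By the chain rule, $I^S(\beta_A;x_{V(A)})$ is the sum over $\Gamma$ of the expected Kullback--Leibler divergence of $P$ from $P_0$.

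For $v\in\Gamma$, the bits $x_{v^-}$ lie at lower levels. So $M_v$ is determined by the data on which $P$ is conditioned. We may therefore use $\psi:=\prod_{v\in\Gamma}(1+M_v\chi_v)$ as a test function in Gibbs' inequality
$$D_{KL}(P\,\|\,P_0)\ge\int\log\psi\,dP-\log\int\psi\,dP_0.$$
By \eqref{eq:row}, the expectations of the first terms on the right add up to $\sum_{B\sim A}I^S(\beta_B;x_B)$.

If $\Gamma$ is one of the singletons, then $\int\psi\,dP_0=1$. If $\Gamma=\Lambda\setminus S$, then $P_0$ is uniform on the solutions of $\Lambda$ with the given values on $S$. For $\emptyset\ne w'\subset\Gamma$ we then have $\int\chi_{w'}\,dP_0=0$, unless $w'=w\setminus S$ for some check $w$. Expanding $\psi$ gives $\int\psi\,dP_0\le Y_\Lambda$, and Claim A follows.

\medskip
\noindent\textbf{Claim B:} The density over all blocks satisfies $\av{\EE_\xi\log Y_\Lambda}\le q(t)/4$.

\medskip
\noindent\textbf{Proof of Claim B:}
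Let $D:=\{v:|M_v|>\frac12\}$. Then $\PP^N(1\in D)\le4q(t)\le\frac1{32}$. Every block satisfies $\log Y_\Lambda\le\kappa|\Lambda|\log2$. So by Lemma \ref{lem:heavy}, the heavy blocks contribute at most $\kappa\cdot2^{12}\cdot4q(t)=q(t)/8$.

Let $\Lambda\not\subset S$ be a block of size $m$ that is not heavy. By \eqref{eq:admissible}, each of its checks has at least $(\frac14-\frac1{100}-\frac18)m\ge m/9$ sites outside $S\cup D$. In the product over such a check, keep two of these sites, bound $|M_v|$ by $\frac12$ at the rest of them, and bound it by $1$ elsewhere. This gives
$$\log Y_\Lambda\le Y_\Lambda-1\le2^{\kappa m}\,2^{2-m/9}\sum_{v\in\Lambda}M_v^2\le2^{2-m/10}\sum_{v\in\Lambda}M_v^2.$$
Blocks of one type are disjoint. So the blocks that are not heavy contribute at most $\sum_n2^{2-m_n/10}q(t)\le q(t)/8$, and Claim B follows.

\medskip
Substituting Claim A into \eqref{eq:local_bound} and using mass transport, we get
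$$\Phi^S(t)\ge\av{I^S(\beta_B;x_B)}-\av{\EE_\xi\log Y_\Lambda}.$$
By \eqref{eq:row} and Claim B, this is at least $q(t)/2-q(t)/4$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The variable $M_1$ depends on $t$ only through the set $J_{B(1)}(t)$. For each fixed $t$, this set is almost surely constant in a neighborhood of $t$. By dominated convergence, $q$ is continuous. Also $q(-1)=0$, because $\beta_B$ is trivial for $t=-1$.

If $q(t)=2^{-7}$ for some $t$, Lemmas \ref{lem:upper} and \ref{lem:barrier} would give $H(\alpha)\ge2^{-9}$, contrary to our assumption. So $q(t)<2^{-7}$ for all $t$, and Lemma \ref{lem:barrier} shows that $\Phi^S(t)\ge0$ for all $t$. By Lemmas \ref{lem:upper} and \ref{lem:sample},
$$H(\alpha)\ge\EE\left[1_{[1\in Z']}\,I_\xi(\beta_{B(1)};x_W)\right].$$

Take for $t$ an integer larger than the length of every element of $K$. Suppose that $1\in Z$ and that $Q\cup K$ lies in one cluster. Then $1\in Z'$ and $K\subset J_{B(1)}$. The clusters and the quantity $I_\xi(\alpha_K;x_W)$ depend only on $\omega$, and $Z$ is independent of $\omega$. Hence
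$$H(\alpha)\ge p\,\EE\left[1_{[Q\cup K\text{ lies in one cluster}]}\,I_\xi(\alpha_K;x_W)\right].$$
The quantity $I_\xi(\alpha_K;x_W)$ is bounded, and for all large $N$ it equals its value under $\PP^\infty$. Let $N\to\infty$ and use \eqref{eq:open}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:local} and \ref{lem:not_uniform}, the action is free and ergodic and is not uniformly mixing. Let $E$ be a Borel set with $h^+(E)=0$. We must show that $\mu(E)\in\{0,1\}$.

Fix $W\Subset G$ and $0<\epsilon<2^{-9}$. There is an observable $\alpha$ with $H(\alpha)<\epsilon$ such that $\alpha_G$ determines $E$. After merging all but finitely many values of $\alpha$, we can find $K\Subset G$ such that some function of $\alpha_K$ differs from $1_E$ with probability less than $\epsilon$. Both strict inequalities survive a change of $\alpha$, within its finite range, on a set of small enough measure. So we may assume that $\alpha$ is local. By Proposition \ref{prop:main} and Fano's inequality,
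$$I(1_E;x_W\mid\omega)\le I(\alpha_K;x_W\mid\omega)+H(1_E\mid\alpha_K)\le\frac\epsilon p+H(\epsilon,1-\epsilon).$$
Since $p$ depends only on $W$, it follows that $I(1_E;x_W\mid\omega)=0$ for every $W \Subset G$. So given $\omega$, the set $E$ is independent of $x$, and hence of itself. That is, $\phi(\omega):=\mu^\infty_\omega(E)\in\{0,1\}$ almost surely.

Let $\omega'$ be obtained from $\omega$ by flipping one given marker. This transformation is non-singular, and it adds or removes only finitely many blocks. So $X^\infty_\omega\cap X^\infty_{\omega'}$ has finite index in both groups, and its Haar measure is absolutely continuous with respect to both $\mu^\infty_\omega$ and $\mu^\infty_{\omega'}$. Hence $\phi(\omega)=\phi(\omega')$ almost surely. By Kolmogorov's zero-one law $\phi$ is almost surely constant, so $\mu(E)\in\{0,1\}$.
\end{proof}

\section{Uniform mixing and completely positive entropy}

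For free actions of amenable groups, the two properties in the title of this section are equivalent \cite{RW,W}. Over free groups one implication already fails for examples due to Bowen. Theorem \ref{thm:main} removes the other.

\begin{cor}
For ergodic actions of a countable non-abelian free group, neither of uniform mixing and completely positive Rokhlin entropy implies the other.
\end{cor}

\begin{proof}
One direction is Theorem \ref{thm:main}. For the other, there are non-trivial inverse limits of Bernoulli shifts with zero Rokhlin entropy; see \cite{Bzero} and \cite[Section 1]{A}. In such a limit, a finite-valued observable $\alpha$ can be approximated by an observable $\alpha'$ that depends on finitely many coordinates of one of the Bernoulli shifts, so that $H(\alpha\mid\alpha')+H(\alpha'\mid\alpha)<\epsilon$. If $F$ is sufficiently spread, the variables $(\alpha'_g)_{g\in F}$ are independent, and
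$$H(\alpha_F)\ge H(\alpha'_F)-|F|H(\alpha'\mid\alpha)\ge(H(\alpha)-\epsilon)|F|.$$
So the limit is uniformly mixing.
\end{proof}

\end{document}
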